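\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\theoremstyle{remark}
\newtheorem{remark}[thm]{REMARK}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\rS}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\ds}{\,d\sigma}

\begin{document}
\title{Proof of the entropy inequality for Bloch coherent states by
induction on the spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lieb conjectured in 1978 that Bloch coherent states have the least Wehrl
entropy among all states of spin $J$. Lieb and Solovej proved this in 2012,
with the entropy replaced by any concave average of the lower symbol. We
give a short and elementary proof of their theorem. It rests on one identity
between the lower symbol of a pure state of spin $J$ and that of a mixed
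state of spin $J-1/2$. The identity comes from the orthogonality of
monomials, and the theorem follows from it by induction. No semiclassical
limit or isoperimetric inequality is needed. The argument also identifies
the minimizers and applies to the symmetric representations of $SU(n)$.
\end{abstract}

\section{Introduction}

A family of coherent states $|\omega\rangle$ turns a density matrix $\rho$
into a function $\langle\omega|\rho|\omega\rangle$ on a classical phase
space, known as the {\it lower symbol}, or Husimi function, of $\rho$.
Wehrl \cite{W} studied the entropy of this function for the Glauber states
and conjectured that it is least when $\rho$ is itself coherent. Lieb
\cite{L} proved this, and made the same conjecture for the Bloch coherent
states of a spin $J$, whose phase space is the sphere $\rS^2$.

Among the early results on Lieb's conjecture are those of Schupp \cite{Sch},
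for $J=1$ and $J=3/2$ and for integer moments of the symbol, and of Bodmann
\cite{Bo}, whose bound is sharp as $J\to\infty$. Lieb and Solovej \cite{LS1}
settled it for every $J$, and for every concave function in place of
$-t\ln t$. They first prove a majorization theorem for the eigenvalues of
quantum channels from spin $J$ to spin $K$, and then reach the sphere through
the Berezin--Lieb inequality and the limit $K\to\infty$. Their later proof
for symmetric representations of $SU(n)$ \cite{LS2} also goes through
channels and a limit, as does Abreu's refinement for states with a given
spectrum \cite{A}.

A second proof was found by Frank \cite{F} and by Kulikov, Nicola,
Ortega-Cerd\`a and Tilli \cite{KNOT}, following methods of Nicola and Tilli
\cite{NT} and Kulikov \cite{K}. It applies the coarea formula and the
spherical isoperimetric inequality to the level sets of the symbol, and it
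shows that the minimizers are all coherent. Uniqueness for $SU(n)$ is due to
Nicola, Riccardi and Tilli \cite{NRT}. A third method, a second variation at
a minimizer, was recently used by Zhang \cite{Z}. His result covers all
compact connected semisimple groups, but concerns the entropy and the power
functions rather than general concave functions.

Here we prove the full theorem of Lieb and Solovej by {\it lowering the
spin}. A pure state of spin $J$ is a homogeneous polynomial of degree $N=2J$
in two variables. Its two partial derivatives make up a mixed state of spin
$J-1/2$. If $u$ and $v$ are the lower symbols of these two states, then
\begin{equation}\label{eq:intro}
(N+1)\int_{\{u\geq t\}}(u-t)=N\int_{\{u\geq t\}}(v-t),\qquad 0<t\leq1.
\end{equation}
The theorem amounts to a bound on the left side, and the induction hypothesis
bounds the right side. Nothing is lost in this step, because $v$ is coherent
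when $u$ is. Beyond basic integration theory, the proof uses only Euler's
beta integral and the Weierstrass approximation theorem.

Several ingredients have a history. We derive (\ref{eq:intro}) from the
moment relations (\ref{eq:moments}) below, which are the integer cases, in
other notation, of a gradient identity due to Carlen \cite{C} in the plane
and to Bodmann \cite{Bo} on the sphere. The comparison of level sets with
those of a coherent state comes from \cite{NT,K,F,KNOT}, and the use of the
test functions $(y-t)_+=\max\{y-t,0\}$ is classical \cite{HLP}. The state
with symbol $v$ is a reduced density matrix, and such matrices also enter the
induction for channels in \cite{LS2}. What is new, as far as we know, is to
read the gradient identity as the relation (\ref{eq:intro}) between
consecutive spins, so that the theorem for $J-1/2$ takes the place of the
isoperimetric inequality. The channel majorization theorem of \cite{LS1},
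which has its own interest, is neither used nor reproved.

Section~\ref{sec:basic} states the results, and Section~\ref{sec:poly}
recalls how spin states are written as polynomials. The proof proper consists
of Section~\ref{sec:formula}, where we derive (\ref{eq:intro}), and
Section~\ref{sec:main}, where we carry out the induction. The appendix treats
the cases of equality.

\section{Basic definitions and the main result}\label{sec:basic}

Let $J\in\{0,\frac12,1,\ldots\}$, and let $\cH_J$ carry the irreducible
representation of $SU(2)$ of dimension $2J+1$, with spin operators ${\bf S}$.
The {\it Bloch coherent state} $|\omega\rangle$, $\omega\in\rS^2$, is the unit
vector, unique up to a phase, with
$\omega\cdot{\bf S}\,|\omega\rangle=J|\omega\rangle$. The north pole is
denoted by $\uparrow$, and $d\omega$ is surface measure. A density matrix is
a positive semi-definite operator of trace one.

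The result to be proved is Theorem~2.1 of \cite{LS1}.

\begin{thm}[The Lieb--Solovej inequality]\label{thm:main}
For every $J$, every density matrix $\rho$ on $\cH_J$ and every concave
$f:[0,1]\to\R$,
\begin{equation}\label{eq:main}
\frac{2J+1}{4\pi}\int_{\rS^2}f\big(\langle\omega|\rho|\omega\rangle\big)\,d\omega
\geq
\frac{2J+1}{4\pi}\int_{\rS^2}f\big(|\langle\omega|{\uparrow}\rangle|^2\big)\,d\omega.
\end{equation}
\end{thm}

For $f(t)=-t\ln t$ the left side is the Wehrl entropy of $\rho$ and the right
side equals $2J/(2J+1)$, which gives Lieb's conjecture. As a by-product we
recover the uniqueness of the minimizers \cite{F,KNOT}, in the following form.

\begin{thm}[Only coherent states give equality]\label{thm:unique}
If the concave function $f$ is continuous and not affine, then equality holds
in (\ref{eq:main}) only when $\rho=|\omega\rangle\langle\omega|$ for some
$\omega\in\rS^2$.
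\end{thm}

\section{The polynomial formulation}\label{sec:poly}

Let $\sigma$ be the uniform probability measure on the unit sphere
$\rS^3\subset\C^2$. The function
$$
x=|z_1|^2,\qquad z=(z_1,z_2)\in\rS^3,
$$
is uniformly distributed on $[0,1]$. Distinct monomials are orthogonal in
$L^2(\sigma)$, as one sees by rotating the phases of $z_1$ and $z_2$, and
\begin{equation}\label{eq:beta}
\int|z_1^az_2^b|^2\ds=\int_0^1x^a(1-x)^b\,dx=\frac{a!\,b!}{(a+b+1)!}.
\end{equation}

Put $N=2J$. We use the standard model of $\cH_J$ as the space of homogeneous
polynomials of degree $N$ in $z_1,z_2$, with $SU(2)$ acting by substitution
and with $\langle P|Q\rangle=(N+1)\int\overline PQ\ds$. The state
$|{\uparrow}\rangle$ is $z_1^N$, and the coherent states are its rotations
$$
K_w(z)=(\overline w_1z_1+\overline w_2z_2)^N,\qquad w\in\rS^3.
$$
By (\ref{eq:beta}) and the binomial theorem, $\langle K_w|P\rangle=P(w)$. The
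map from $w$ to the direction $\omega$ of $K_w$ commutes with the action of
$SU(2)$, so it carries $\sigma$ to $d\omega/4\pi$. We may therefore regard
lower symbols as functions on $\rS^3$.

The density matrices are the finite sums $\sum_i|P_i\rangle\langle P_i|$ of
trace one, where the $P_i$ need not be orthogonal. Their lower symbols are
thus exactly the functions
\begin{equation}\label{eq:symbol}
u=\sum_i|P_i|^2\quad\text{with}\quad P_i\in\cH_{N/2},\qquad
\int u\ds=\frac1{N+1}.
\end{equation}
We call these the {\it symbols of degree $N$}, and we call a symbol {\it pure}
if it has the form $|P|^2$. Every symbol takes values in $[0,1]$ and is a
convex combination of pure ones. The symbol of $|{\uparrow}\rangle$ is $x^N$.
Hence Theorem~\ref{thm:main} says that
\begin{equation}\label{eq:goal}
\int f(u)\ds\geq\int f(x^N)\ds
\end{equation}
for all symbols $u$ of degree $N$.

\section{A formula that lowers the spin}\label{sec:formula}

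For a polynomial $Q$ we write $\partial_jQ=\partial Q/\partial z_j$ and
$|\partial Q|^2=|\partial_1Q|^2+|\partial_2Q|^2$.

\begin{lm}[From degree $N$ to degree $N-1$]\label{lm:formula}
Let $u=|P|^2$ be a pure symbol of degree $N\geq1$. Then
$v=N^{-2}|\partial P|^2$ is a symbol of degree $N-1$, and for $0<t\leq1$
\begin{equation}\label{eq:formula}
\frac{N+1}{N}\int(u-t)_+\ds=\int_{\{u\geq t\}}(v-t)\ds.
\end{equation}
\end{lm}

\begin{proof}
Every homogeneous polynomial $Q$ of degree $M$ satisfies
\begin{equation}\label{eq:norm}
\int|\partial Q|^2\ds=M(M+1)\int|Q|^2\ds.
\end{equation}
Indeed, by orthogonality it suffices to check this for $Q=z_1^az_2^b$ with
$a+b=M$, and then both sides equal $(a+b)\,a!\,b!/M!$ by (\ref{eq:beta}).

Apply (\ref{eq:norm}) to $Q=P^k$. Here $M=kN$, $|Q|^2=u^k$ and
$|\partial Q|^2=k^2N^2u^{k-1}v$, so
\begin{equation}\label{eq:moments}
N\int u^{k-1}(v-u)\ds=\frac1k\int u^k\ds,\qquad k=1,2,\ldots.
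\end{equation}
The case $k=1$ gives $\int v\ds=1/N$. By (\ref{eq:symbol}), $v$ is a symbol
of degree $N-1$.

Since $v-t=(v-u)+(u-t)$, formula (\ref{eq:formula}) asserts the vanishing of
$$
h(t)=N\int_{\{u\geq t\}}(v-u)\ds-\int(u-t)_+\ds.
$$
For every $k\geq1$, Fubini's theorem and (\ref{eq:moments}) give
$$
\int_0^1kt^{k-1}h(t)\,dt=N\int u^k(v-u)\ds-\frac1{k+1}\int u^{k+1}\ds=0.
$$
The bounded function $h$ is thus orthogonal to all polynomials, so it vanishes
almost everywhere. Being left-continuous, it vanishes on all of $(0,1]$.
\end{proof}

For the coherent state $P=z_1^N$ we have $u=x^N$ and $v=x^{N-1}$.

\begin{remark}
The following interpretation is not needed below. If $\cH_J$ is viewed as the
space of $N$ bosons of spin $1/2$, then $v$ is the symbol of the state left
after one particle is traced out. On $\rS^2$, away from the zeros of $u$, one
has $v-u=|\nabla u|^2/(N^2u)$. Thus (\ref{eq:formula}) is an integrated form
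of the equation $\Delta\ln u=-N$, on which the proofs in \cite{F,KNOT} are
also based.
\end{remark}

\section{Proof of the main theorem}\label{sec:main}

For a symbol $u$ we set
$$
F_u(t)=\int(u-t)_+\ds,\qquad 0\leq t\leq1.
$$
This function is continuous. By dominated convergence, its left derivative at
any $t>0$ exists and equals $-\sigma(\{u\geq t\})$.

\begin{lm}[Coherent states maximize $F_u$]\label{lm:induction}
Every symbol $u$ of degree $N$ satisfies $F_u\leq F_{x^N}$ on $[0,1]$.
\end{lm}

\begin{proof}
We use induction on $N$. The only symbol of degree $0$ is the constant $1$.
Let $N\geq1$, and assume the lemma for all symbols of degree $N-1$. As
$F_u(t)$ is convex in $u$, we may take $u$ to be pure. Let $v$ be as in
Lemma~\ref{lm:formula}.

The continuous function $D=F_u-F_{x^N}$ vanishes at $0$, by
(\ref{eq:symbol}), and at $1$. So it suffices to show that $D(t)\leq0$
whenever $D$ attains its maximum at a point $t\in(0,1)$. For such a $t$ put
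$$
E=\{u\geq t\},\qquad C=\{x^N\geq t\},\qquad \tau=t^{(N-1)/N}\geq t.
$$
The left derivative of $D$ at $t$ is non-negative, which means that
$\sigma(E)\leq\sigma(C)$. Moreover, $x^{N-1}\geq\tau$ on $C$ and
$x^{N-1}\leq\tau$ off $C$, so that
$F_{x^{N-1}}(\tau)=\int_C(x^{N-1}-\tau)\ds$. Therefore
\begin{align}
\frac{N+1}{N}F_u(t)
&=\int_E(v-\tau)\ds+(\tau-t)\,\sigma(E)\nonumber\\
&\leq F_v(\tau)+(\tau-t)\,\sigma(C)\nonumber\\
&\leq F_{x^{N-1}}(\tau)+(\tau-t)\,\sigma(C)\label{eq:chain}\\
&=\int_C(x^{N-1}-t)\ds=\frac{N+1}{N}F_{x^N}(t).\nonumber
\end{align}
The first and last equalities are (\ref{eq:formula}) for $u$ and for $x^N$,
and (\ref{eq:chain}) is the induction hypothesis for $v$. Hence $D(t)\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f_m$ be the piecewise linear function that interpolates $f$ at
$0,\frac1m,\frac2m,\ldots,1$. By concavity,
$$
f_m(y)=a+by-\sum_{j=1}^{m-1}c_j\,(y-j/m)_+\qquad\text{with all }c_j\geq0.
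$$
Since $u$ and $x^N$ have the same integral, Lemma~\ref{lm:induction} gives
(\ref{eq:goal}) for $f_m$. The concave function $f$ is bounded on $[0,1]$ and
continuous on $(0,1)$, and $f_m=f$ at both endpoints. Hence $f_m\to f$
boundedly at every point of $[0,1]$, and (\ref{eq:goal}) follows by dominated
convergence.
\end{proof}

\begin{remark}
As in \cite{LS1}, one may allow $f(1)=\lim_{y\to1-}f(y)=-\infty$. Replace $f$
on $[1-\frac1m,1]$ by a supporting line at $1-\frac1m$. The resulting finite
concave functions decrease to $f$, and monotone convergence applies.
\end{remark}

\begin{remark}
With $n$ variables instead of two, the same proof gives the inequality of
\cite{LS2} for the symmetric representations of $SU(n)$. On the unit sphere of
$\C^n$, (\ref{eq:beta}) becomes
$\int|z^\alpha|^2\ds=(n-1)!\,\alpha!/(|\alpha|+n-1)!$, and symbols of degree
$N$ have integral $\binom{N+n-1}{N}^{-1}$. The constant in (\ref{eq:norm})
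becomes $M(M+n-1)$, so the right side of (\ref{eq:moments}) gains a factor
$n-1$. Then (\ref{eq:formula}) and the proof of Lemma~\ref{lm:induction} hold
with $N+n-1$ in place of $N+1$.
\end{remark}

\appendix
\section{Proof of uniqueness, Theorem~\ref{thm:unique}}

Let $u$ be the symbol of $\rho$. The second derivative of $-f$ is a non-zero
positive measure $\nu$ on $(0,1)$, and
$$
f(y)=(1-y)f(0)+yf(1)+\int\big[y(1-t)-(y-t)_+\big]\,d\nu(t),
$$
where the integrand is non-negative. By Tonelli's theorem,
$$
\int f(u)\ds-\int f(x^N)\ds=\int\big(F_{x^N}(t)-F_u(t)\big)\,d\nu(t).
$$
In view of Lemma~\ref{lm:induction}, equality in (\ref{eq:main}) implies
\begin{equation}\label{eq:touch}
F_u(t)=F_{x^N}(t)\quad\text{for some }t\in(0,1).
\end{equation}
We show by induction on $N$ that (\ref{eq:touch}) forces $\rho$ to be a
coherent projection. This is trivial for $N=0$, so let $N\geq1$.

Suppose first that $\rho=|P\rangle\langle P|$. If $N=1$, then $P$ is a linear
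form and hence coherent. Let $N\geq2$. The point $t$ in (\ref{eq:touch})
maximizes $D$, and $D(t)=0$, so equality holds in (\ref{eq:chain}). That is,
$F_v(\tau)=F_{x^{N-1}}(\tau)$, where $0<\tau<1$. By the induction hypothesis
the density matrix $N^{-2}\sum_j|\partial_jP\rangle\langle\partial_jP|$ has
rank one, so $\partial_1P$ and $\partial_2P$ are linearly dependent. Then $P$
is constant along some complex direction. Being homogeneous, it is the $N$th
power of a linear form, and hence coherent.

In general, write $u=\sum_i\lambda_iu_i$, where the $\lambda_i$ are the
positive eigenvalues of $\rho$ and the $u_i$ are the symbols of the
corresponding eigenvectors. By convexity and Lemma~\ref{lm:induction},
$$
F_u(t)\leq\sum_i\lambda_iF_{u_i}(t)\leq F_{x^N}(t),
$$
and (\ref{eq:touch}) makes both inequalities equalities. From the second,
every $u_i$ satisfies (\ref{eq:touch}) and so is coherent. The sets
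$\{u_i>t\}$ are then caps in $\rS^2$ with a common radius in $(0,\pi)$. From
the first, and continuity, no two of the functions $u_i-t$ have strictly
opposite signs at any point. Each cap therefore lies in the closure of every
other one. So they all have the same center $\omega$, and
$\rho=|\omega\rangle\langle\omega|$. \hfill\qed

\end{document}
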